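# Theta lifts of ABV-packets of GL(n): a short proof by Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazeltine proved that the theta correspondence from $\mathrm{GL}_n(F)$ to $\mathrm{GL}_{n+\alpha}(F)$ respects ABV-packets when $\alpha$ is large. We give a one-page proof under a weaker hypothesis. After Fourier transform, the theta lift becomes pullback along a submersion. We also show that the statement can fail for $\alpha=1$.

## 1. Introduction

Let $F$ be a $p$-adic field, and let $\nu=|\cdot|$ be the norm character of its Weil group $W_F$. An $L$-parameter $\phi$ of $\mathrm{GL}_n(F)$ is an $n$-dimensional semisimple representation of $W_F\times \mathrm{SL}_2(\mathbb C)$. Its infinitesimal parameter is
$$\lambda_\phi(w)=\phi\big(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\big).$$
For an integer $\alpha\ge 0$, put
$$L_\alpha=\nu^{\frac{\alpha-1}{2}}\oplus\nu^{\frac{\alpha-3}{2}}\oplus\dots\oplus\nu^{\frac{1-\alpha}{2}},\qquad \phi_\alpha=\phi^\vee\oplus L_\alpha ,$$
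where $\mathrm{SL}_2(\mathbb C)$ acts trivially on $L_\alpha$.

Let $\pi$ be an irreducible representation of $\mathrm{GL}_n(F)$ with parameter $\phi_\pi$. Let $\theta_{-\alpha}(\pi)$ be its theta lift to $\mathrm{GL}_{n+\alpha}(F)$. By Mínguez [Mi, Theorem 1],
$$\theta_{-\alpha}(\pi)\ \text{ is the irreducible representation with parameter }(\phi_\pi)_\alpha. \tag{1}$$

Each parameter $\phi$ has an ABV-packet $\Pi^{\mathrm{ABV}}_\phi$, whose definition is recalled in §2. It contains the representation with parameter $\phi$, and it may contain others [CFK].

### The known result

**Theorem** (Hazeltine [H, Theorems 1.4 and 4.24]). *Suppose that $|s|\le\frac{\alpha-1}{2}$ for every $s\in\frac{\alpha-1}{2}+\mathbb Z$ such that $\nu^s$ occurs in $\lambda_\phi$. If $\pi\in\Pi_\phi^{\mathrm{ABV}}$, then $\theta_{-\alpha}(\pi)\in\Pi^{\mathrm{ABV}}_{\phi_\alpha}$.*

To my knowledge, the proof in [H] is the only one in the literature. It has four main ingredients:

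1. a lifting theorem for regular conormal vectors, which is its technical core;
2. a microlocal fixed point formula [ABV, CR, CHLLRX];
3. the duality between restriction of sheaves and parabolic induction [CR], which rests on the $p$-adic Kazhdan–Lusztig hypothesis;
4. the irreducibility of $\pi^\vee\times 1_{\mathrm{GL}_\alpha(F)}$.

### What is new

We prove the following without any of these four ingredients.

**Theorem A.** *Suppose that neither $\nu^{\frac{\alpha+1}{2}}$ nor $\nu^{-\frac{\alpha+1}{2}}$ occurs in $\lambda_\phi$. Then*
$$\Pi^{\mathrm{ABV}}_{\phi_\alpha}=\{\theta_{-\alpha}(\pi):\pi\in\Pi^{\mathrm{ABV}}_\phi\}.$$

Hazeltine's hypothesis excludes these two characters, so Theorem A contains his theorem. For a given $\phi$, our hypothesis excludes at most $n$ values of $\alpha$, however large the exponents of $\phi$ are. In Hazeltine's range, the equality of packets can also be extracted from his argument.

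The proof is in §3. It uses (1), linear algebra, and three textbook properties of singular support. The new observation is that one commutator calculation makes a natural map between the *dual* Vogan varieties a submersion.

The same method shows that some hypothesis on $\alpha$ is needed, which [H] leaves open.

**Theorem B.** *For some $n\in\{16,17\}$, there are a parameter $\phi$ of $\mathrm{GL}_n(F)$ and a representation $\pi\in\Pi_\phi^{\mathrm{ABV}}$ with $\theta_{-1}(\pi)\notin\Pi_{\phi_1}^{\mathrm{ABV}}$.*

### Credit

Lemma 1 below is known in the setting of quivers and graded Lie algebras; see [Lu, §13], [KSa] and [EM]. The finite-poset argument in its proof has a close relative in [HL]. Under Hazeltine's hypothesis, Lemma 2 and its consequence for dual orbits appear as [H, Lemmas A.4 and 4.28]. The contragredient step is as in [H, Lemma 1.5]. All of these are proved here. The idea that adding a suitable direct summand preserves the singularities of orbit closures is familiar from quiver theory [Bo].

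## 2. Standard background

### Singular support

Let $S$ be a smooth irreducible locally closed subvariety of a smooth complex variety. Write $\Lambda_S$ for the closure of its conormal bundle, and $\mathrm{IC}(S)$ for the intersection complex of $\overline S$ with constant coefficients. For two such subvarieties, write
$$S\lhd T\quad\text{if}\quad \Lambda_S\subseteq \mathrm{SS}(\mathrm{IC}(T)),$$
where $\mathrm{SS}$ denotes singular support. We use three general facts.

**(S1) Support.** We have $S\lhd S$. If $S\lhd T$, then $S\subseteq\overline T$.

**(S2) Smooth pullback.** Pullback along a submersion $f$ commutes with forming conormal bundles, intersection complexes (up to shift), and singular supports; see [BBD, §4.2] and [KS, Proposition 5.4.5]. Hence, for $S$ and $T$ in the image of $f$,
$$S\lhd T\iff f^{-1}(S)\lhd f^{-1}(T).$$

**(S3) Fourier transform.** Let a connected algebraic group $H$ act linearly on a complex vector space $V$. The shifted Fourier–Sato transform is an equivalence between the categories of conic $H$-equivariant perverse sheaves on $V$ and on $V^*$. It preserves singular supports, viewed as subsets of $V\times V^*$. See [KS, §3.7, Theorem 5.5.5, Proposition 10.3.18] and [Br].

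### Vogan varieties and ABV-packets

We follow [V] and [CFMMX, §§4–6]. For a finite-dimensional semisimple representation $D$ of $W_F$, put $H_D=\mathrm{Aut}_{W_F}(D)$ and
$$V_D=\{x\in\mathrm{End}(D): wxw^{-1}=|w|\,x\ \text{ for all }w\in W_F\},$$
$$V_D^*=\{y\in\mathrm{End}(D): wyw^{-1}=|w|^{-1}y\ \text{ for all }w\in W_F\}.$$
These spaces are dual under $(x,y)\mapsto\mathrm{tr}(xy)$.

The group $H_D$ acts on each space by conjugation with finitely many orbits, all stable under nonzero scalars. The stabilizers are unit groups of finite-dimensional algebras, so they are connected. The simple equivariant perverse sheaves are therefore the intersection complexes of the orbits, and they are conic.

Parameters $\phi$ with $\lambda_\phi\cong D$ correspond bijectively to orbits in $V_D$. The orbit $C_\phi$ is that of $d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Write $\phi\lhd\phi'$ if $\lambda_\phi\cong\lambda_{\phi'}$ and $C_\phi\lhd C_{\phi'}$. Then
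$$\Pi_\phi^{\mathrm{ABV}}=\{\pi:\phi\lhd\phi_\pi\}. \tag{2}$$
This is Vogan's definition. It is known to agree with the vanishing-cycle formulation of [CFMMX] used in [H]; see [CHLLRX]. The appendix recalls why.

### Dual orbits

The identity $\mathrm{tr}([z,x]y)=\mathrm{tr}(z[x,y])$ shows that $y$ is conormal to the orbit of $x$ exactly when $[x,y]=0$. The same holds with $x$ and $y$ exchanged. So the irreducible components of
$$\Lambda=\{(x,y)\in V_D\times V_D^*:[x,y]=0\}$$
are the sets $\Lambda_C$, whether $C$ runs over the orbits in $V_D$ or over those in $V_D^*$. This gives Pyasetskii's bijection $C\mapsto C^*$ from orbits in $V_D$ to orbits in $V_D^*$, defined by $\Lambda_C=\Lambda_{C^*}$ [P].

For $y\in V_D^*$, put $Z(y)=\{x\in V_D:[x,y]=0\}$. Then
$$y\in C^*\iff C\cap Z(y)\text{ is dense in }Z(y). \tag{3}$$
Indeed, exactly one orbit $C$ meets the vector space $Z(y)$ in a dense subset. The conormal bundle of the orbit of $y$ is $H_D\cdot(Z(y)\times\{y\})$, and it lies in $\Lambda_C$ for that $C$.

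## 3. Proof of Theorem A

**Lemma 1.** *For orbits $C,C'$ in $V_D$, we have $C\lhd C'$ if and only if $C^*\lhd C'^*$.*

*Proof.* By (S3), the Fourier transform sends $\mathrm{IC}(C)$ to $\mathrm{IC}(s(C)^*)$ for some permutation $s$ of the orbits in $V_D$. By (S3) and (S1),
$$\mathrm{SS}(\mathrm{IC}(C))=\mathrm{SS}(\mathrm{IC}(s(C)^*))\supseteq\Lambda_{s(C)^*}=\Lambda_{s(C)}.$$
So $s(C)\subseteq\overline C$ for every $C$, by (S1). A permutation of a finite poset that satisfies $s(C)\le C$ for all $C$ is the identity. Hence $\mathrm{IC}(C')$ and $\mathrm{IC}(C'^*)$ have the same singular support. Since $\Lambda_C=\Lambda_{C^*}$, the lemma follows. ∎

Now let $\alpha\geq1$, and let $\phi$ satisfy the hypothesis of Theorem A. Put
$$D=\lambda_{\phi^\vee},\qquad E=D\oplus L_\alpha .$$
Neither of the characters $\nu^{\pm(\alpha+1)/2}$ occurs in $E$.

Choose a basis $l_1,\dots,l_\alpha$ of $L_\alpha$ such that $W_F$ acts on $l_i$ by $\nu^{(\alpha+1)/2-i}$. Define $e\in V^*_{L_\alpha}$ by $el_i=l_{i+1}$ for $i<\alpha$ and $el_\alpha=0$.

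**Lemma 2.** *For every $y\in V_D^*$, we have $Z(y\oplus e)=\{x\oplus 0: x\in Z(y)\}$.*

*Proof.* The inclusion $\supseteq$ is clear. Conversely, let $X\in V_E$ commute with $Y=y\oplus e$. The group $W_F$ acts on $Xl_1$ by $\nu^{(\alpha+1)/2}$, so $Xl_1=0$. Hence, for all $i$,
$$Xl_i=XY^{i-1}l_1=Y^{i-1}Xl_1=0.$$
Dually, let $l_i^*$ be the coordinate forms on $L_\alpha$, extended by zero on $D$. The form $l_\alpha^*X$ is an equivariant map $E\to\nu^{-(\alpha+1)/2}$, so it is zero. Hence, for all $i$,
$$l_i^*X=l_\alpha^*Y^{\alpha-i}X=l_\alpha^*XY^{\alpha-i}=0.$$
Thus $X$ kills $L_\alpha$ and has image in $D$. That is, $X=x\oplus0$, and then $[x,y]=0$. ∎

*Proof of Theorem A.* For any semisimple representation $M$ of $W_F$, the linear isomorphism $V_M\to V_{M^\vee}$, $x\mapsto-{}^tx$, sends the orbit of each parameter to the orbit of its contragredient. So, for all parameters,
$$\phi\lhd\phi'\iff\phi^\vee\lhd\phi'^\vee. \tag{4}$$
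With (1) and (2), this settles the case $\alpha=0$, with no hypothesis on $\phi$.

Let $\alpha\ge1$, and consider
$$f:H_E\times V_D^*\longrightarrow V_E^*,\qquad f(h,y)=h(y\oplus e)h^{-1}.$$

*The map $f$ is a submersion.* By equivariance, it suffices to check this at the points $(1,y)$. Suppose that $X\in V_E$ annihilates the image of $df_{(1,y)}$. Varying $h$ gives $[X,y\oplus e]=0$, so $X=x\oplus0$ by Lemma 2. Varying $y$ gives $\mathrm{tr}(xy')=0$ for all $y'\in V_D^*$. Hence $X=0$.

*The map $f$ matches dual orbits.* For an orbit $C=C_\sigma$ in $V_D$, let $C_+=C_{\sigma\oplus L_\alpha}$. This is the orbit in $V_E$ containing $C\oplus 0$. The map $C\mapsto C_+$ is injective, because parameters are semisimple. If $y\in C^*$, then (3) and Lemma 2 show that $y\oplus e\in(C_+)^*$. Therefore $(C_+)^*$ lies in the image of $f$, and
$$f^{-1}\big((C_+)^*\big)=H_E\times C^*.$$

*Conclusion.* Apply Lemma 1, then (S2) to the projection $H_E\times V_D^*\to V_D^*$, then (S2) to $f$, and then Lemma 1 again:
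$$
\begin{aligned}
C\lhd C'&\iff C^*\lhd C'^*\iff H_E\times C^*\lhd H_E\times C'^*\\
&\iff (C_+)^*\lhd (C'_+)^*\iff C_+\lhd C'_+ .
\end{aligned}
$$
Together with (4), this says that $\phi\lhd\phi'$ if and only if $\phi_\alpha\lhd\phi'_\alpha$. By (1) and (2),
$$\pi\in\Pi_\phi^{\mathrm{ABV}}\iff\theta_{-\alpha}(\pi)\in\Pi_{\phi_\alpha}^{\mathrm{ABV}}.$$
This already proves Hazeltine's theorem.

Finally, suppose that $C_+\lhd O$ for some orbit $O$ in $V_E$. By Lemma 1 and (S1), the closure of $O^*$ contains $(C_+)^*$. The image of $f$ is open and contains $(C_+)^*$, so it meets $O^*$. Hence $O=C'_+$ for some $C'$. Thus every member of $\Pi^{\mathrm{ABV}}_{\phi_\alpha}$ is a theta lift. ∎

## 4. Proof of Theorem B

This section is not used in the proof of Theorem A.

For integers $a\le b$, let $[a,b]$ be the parameter $\nu^{(a+b)/2}\boxtimes\mathrm{Sym}^{b-a}$. It has a basis $v_a,\dots,v_b$ on which $W_F$ acts by $\nu^a,\dots,\nu^b$. Its nilpotent operator $x$ acts by $v_a\mapsto\dots\mapsto v_b\mapsto0$. Writing direct sums additively, put
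$$\sigma_k=2\big([1,2]+[-1,1]+[0,0]+[-2,-1]\big)+k[1,1],$$
$$\tau_k=[1,2]+[-1,2]+[0,1]+[-1,0]+[-2,1]+[-2,-1]+k[1,1].$$
Both have dimension $16+k$. The Kashiwara–Saito example states that $\sigma_0\lhd\tau_0$; see [KSa, Theorem 7.2.1] and [CFK, Corollary 2.7].

**Claim.** *The relation $\sigma_2\lhd\tau_2$ fails.*

Let $D$ be the common infinitesimal parameter of $\sigma_2$ and $\tau_2$, and let $D_i$ be its $\nu^i$-eigenspace. The set
$$N=\{y\in V_D^*: y(D_1)\ne D_0\}$$
is closed. For any orbit $C$ in $V_D$, projecting $\Lambda_C=\Lambda_{C^*}$ to $V_D^*$ shows that $\overline{C^*}$ is the closure of the set of $y$ that commute with some element of $C$.

Let $x\in C_{\tau_2}$. The summand $[-1,2]$ gives $x^2(D_0)\neq0$. If $y$ commutes with $x$, then
$$x^2y(D_1)=yx^2(D_1)\subseteq y(D_3)=0,$$
so $y\in N$. Hence $\overline{C_{\tau_2}^*}\subseteq N$.

On the other hand, $\sigma_2$ is the sum of two copies of
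$$[1,2]+[-1,1]+[1,1]+[0,0]+[-2,-1].$$
In each copy, call the bases of the first four summands $(a_1,a_2)$, $(b_{-1},b_0,b_1)$, $(c_1)$ and $(d_0)$. Define $y$ by
$$a_1\mapsto b_0,\qquad a_2\mapsto b_1,\qquad c_1\mapsto d_0,$$
and let it kill the other basis vectors. Then $y$ commutes with the nilpotent operator of $\sigma_2$, and $y(D_1)=D_0$. Hence $\overline{C^*_{\sigma_2}}\not\subseteq N$.

It follows that $C_{\sigma_2}^*\not\subseteq\overline{C_{\tau_2}^*}$. Lemma 1 and (S1) now give the claim.

So there is $k\in\{0,1\}$ for which $\sigma_k\lhd\tau_k$ holds and $\sigma_{k+1}\lhd\tau_{k+1}$ fails. Define $\phi$ and $\pi$ by
$$\phi=(\sigma_k\otimes\nu^{-1})^\vee,\qquad \phi_\pi=(\tau_k\otimes\nu^{-1})^\vee .$$
Twisting by a character changes neither the Vogan variety nor its orbits, so $\pi\in\Pi_\phi^{\mathrm{ABV}}$ by (4). But
$$\phi_1=\sigma_{k+1}\otimes\nu^{-1},\qquad(\phi_\pi)_1=\tau_{k+1}\otimes\nu^{-1}.$$
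Therefore $\theta_{-1}(\pi)\notin\Pi_{\phi_1}^{\mathrm{ABV}}$. ∎

The argument does not determine which value of $k$ occurs. In either case it disproves [H, Conjecture 4.4], the "naive" Adams conjecture for all $\alpha$. Since the case $\alpha=0$ always holds, it also disproves the step from $\alpha=0$ to $\alpha=1$ in [H, Conjecture 4.5(2)].

## Appendix. The two definitions of ABV-packets

In [CFMMX] and [H], the condition $C\lhd C'$ in (2) is replaced by $\mathrm{Evs}_C\,\mathrm{IC}(C')\neq0$. We recall why these conditions agree, using the usual comparison between $\ell$-adic and classical sheaves on complex varieties.

Let $\mathcal F$ be an equivariant perverse sheaf on $V=V_D$. We need the following basic properties from [CFMMX, §7].

- $\mathrm{Evs}_C\mathcal F$ is a local system on a dense open subset $U$ of the conormal bundle of $C$. The set $U$ meets no other component of $\Lambda$.
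- Its stalk at $p=(x,y)\in U$ is, up to shift, the stalk at $x$ of the vanishing cycles of $\mathcal F$ for the linear function $y$.
- $\mathrm{Evs}_C\,\mathrm{IC}(C)\ne0$.

Fix $p=(x,y)\in U$. By equivariance, $\mathrm{SS}(\mathcal F)\subseteq\Lambda$. So near $p$, the set $\mathrm{SS}(\mathcal F)$ lies in the conormal bundle of $C$.

Let $D^b(V;p)$ be the quotient of the derived category by the objects whose singular support misses $p$. By [KS, Proposition 6.6.1], $\mathcal F$ is isomorphic in $D^b(V;p)$ to a constant complex $M_C$ on $C$, for some complex of vector spaces $M$. In particular, $M\ne0$ if and only if $p\in\mathrm{SS}(\mathcal F)$.

Up to shift, the vanishing-cycle stalk is $(R\Gamma_{\{\mathrm{Re}\,y\ge0\}}\mathcal F)_x$. By the definition of singular support, this functor factors through $D^b(V;p)$. Hence, up to shift,
$$(\mathrm{Evs}_C\mathcal F)_p\cong M\otimes(\mathrm{Evs}_C\,\mathrm{IC}(C))_p .$$
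Since $U$ is connected, the second factor is nonzero. So $(\mathrm{Evs}_C\mathcal F)_p\neq0$ if and only if $p\in\mathrm{SS}(\mathcal F)$. As $U$ is connected and dense in $\Lambda_C$, we conclude that $\mathrm{Evs}_C\mathcal F\ne0$ if and only if $\Lambda_C\subseteq\mathrm{SS}(\mathcal F)$.
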